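\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\lu}{\underline u}
\newcommand{\ov}{\overline v}

\begin{document}
\raggedbottom
\title[Fast reaction limits with two diffusing components]{Classification of fast reaction limits\\ when both components diffuse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fast reaction limit of a reaction--diffusion system
with four reaction exponents and two diffusing components.
The result covers all exponents at least one, all positive
diffusivities, every space dimension, and arbitrary continuous
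segregated initial data, under Dirichlet or Neumann conditions.
There are four outcomes.
One component may invade instantly and solve the heat equation;
the two may segregate according to a two-phase Stefan problem;
one may survive while being absorbed by a rescaled remnant of the other;
or both may vanish instantly.
In the Stefan regime the ratio of the two fluxes is selected by a
one-dimensional profile, and it depends on the diffusivities unless the
two reaction terms coincide.
In a doubly critical regime the diffusivities decide which component
survives, and we find the exact threshold.
The proof uses neither a cancellation of the reaction terms nor a
variational structure.
\end{abstract}
\maketitle

\section{Introduction}

When two substances consume each other much faster than they diffuse,
they cannot coexist outside a thin layer.
The problem of the fast reaction limit is to decide which of them
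survive and, if both do, to find the law that moves the layer.

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded connected domain
with smooth boundary, and let $d_1,d_2>0$.
We study the limit $k\to\infty$ in
\begin{equation}\label{eq:four}
\begin{cases}
\partial_tu_k=d_1\Delta u_k-ku_k^{m_1}v_k^{m_2},\\
\partial_tv_k=d_2\Delta v_k-ku_k^{m_3}v_k^{m_4},
\end{cases}
\qquad m_1,m_2,m_3,m_4\ge1.
\end{equation}

The classical theory concerns proportional reaction terms, which
disappear from a linear combination of the equations.
With two diffusing components this leads to a two-phase Stefan problem
without latent heat; see Evans \cite{Evans}, Dancer, Hilhorst, Mimura
and Peletier \cite{DHMP}, and \cite{CDHMN}.
With one immobile component it leads to a one-phase Stefan problem
\cite{HHP}.
For the regularity of the two-phase problem and of a fully nonlinear
relative, see \cite{KS,CMST}.

A second theory concerns gradient systems, above all the
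Gross--Pitaevskii case $(m_1,m_2,m_3,m_4)=(1,2,2,1)$.
There the limit is studied through monotonicity formulas and domain
variations; see \cite{NTTV,TT} for stationary solutions and
\cite{DWZ1,DWZ2} for results that include the parabolic system with
equal diffusivities.
The transition profile of this system was analyzed in \cite{BLWZ,BTWW}.

For general exponents neither structure is present, and previous work
has dealt with the case $d_2=0$.
Iida, Monobe, Murakawa and Ninomiya \cite{IMMN} discovered vanishing,
moving and immovable interfaces in four one-parameter families.
Tsukamoto treated further families in \cite{Tvan,Tper} and then
classified all exponents in \cite{Tclass}.
That classification rests on the fact that the second equation is an
ordinary differential equation with an explicit solution.
To our knowledge, the limit for $d_2>0$ has not been identified for
general exponents.

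The purpose of this paper is to give the complete classification for
$d_1,d_2>0$. It differs substantially from the one for $d_2=0$.
An interface persists only if the two reaction terms have the same total
degree. Its law of motion is then determined by the internal structure
of the layer. Moreover, both components may disappear at once.

To state the results, we set
\[
p=m_1-1,\qquad q=m_4-1,\qquad
\alpha=m_3-m_1+1,\qquad \sigma=m_2-m_4+1.
\]
The parameters used in \cite{Tclass} are $\sigma$ and $\delta=1-\alpha$.
We assume
\begin{equation}\label{eq:data}
u_0,v_0\in C(\Ob),\qquad u_0,v_0\ge0,\qquad u_0v_0=0,\qquad
u_0\not\equiv0,\qquad v_0\not\equiv0,
\end{equation}
and impose
\begin{equation}\label{eq:bc}
\mathcal Bu_k=\mathcal Bv_k=0\quad\text{on }\partial\Omega\times(0,\infty),
\qquad
\mathcal Bu=\begin{cases}u&\text{Dirichlet},\\
\partial_\nu u&\text{Neumann}.\end{cases}
\end{equation}
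In the Dirichlet case $u_0$ and $v_0$ are required to vanish on
$\partial\Omega$.
By standard parabolic theory there is a unique nonnegative solution with
initial data $(u_0,v_0)$. It is continuous on $\Ob\times[0,\infty)$ and
classical on $\Ob\times(0,\infty)$, and
\begin{equation}\label{eq:bounds}
0\le u_k\le H_1\le\|u_0\|_\infty,\qquad 0\le v_k\le H_2\le\|v_0\|_\infty.
\end{equation}
Here $H_i$ solves $\partial_tH_i=d_i\Delta H_i$ and $\mathcal BH_i=0$,
with $H_1(0)=u_0$ and $H_2(0)=v_0$.

Exchanging the two components exchanges $d_1$ with $d_2$, $p$ with $q$,
$m_2$ with $m_3$, and $\alpha$ with $\sigma$.
There is therefore no loss of generality in assuming
\begin{equation}\label{eq:order}
\alpha\le\sigma,\qquad\text{and}\qquad
d_1m_2^2\ge d_2m_3^2\quad\text{if }\alpha=\sigma=0.
\end{equation}

Two limiting problems occur besides the heat equation.
Write $E_\pm=\max\{\pm E,0\}$ and $\cD(E)=d_1E_+-d_2E_-$.
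The first is the two-phase Stefan problem
\begin{equation}\label{eq:stefan}
\partial_tE=\Delta\cD(E)\quad\text{in }\Omega\times(0,\infty),
\qquad E(0)=g\in C(\Ob).
\end{equation}
In the Neumann case we impose zero flux and put $X_{\mathcal B}=H^1(\Omega)$.
In the Dirichlet case we put $X_{\mathcal B}=H^1_0(\Omega)$, assume that
$g$ is constant on $\partial\Omega$, and require $E$ to have this
constant as its boundary trace.
A weak solution is a bounded function $E$ such that, for every $T>0$,
$E\in L^2(0,T;H^1(\Omega))$ and
\[
\int_0^T\!\!\int_\Omega
\bigl(-E\partial_t\phi+\nabla\cD(E)\cdot\nabla\phi\bigr)\,dx\,dt
=\int_\Omega g\phi(0)\,dx
\]
for all $\phi\in C^1([0,T];X_{\mathcal B})$ with $\phi(T)=0$.
It is unique and continuous (Lemma~\ref{lem:stability}), and we denote
it by $E[g]$.

The second is the system with unit reaction rate,
\begin{equation}\label{eq:unit}
\begin{cases}
\partial_t\hat u=d_1\Delta\hat u-\hat u^{m_1}\hat v^{m_2},\\
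\partial_t\hat v=d_2\Delta\hat v-\hat u^{m_3}\hat v^{m_4},
\end{cases}
\qquad \mathcal B\hat u=\mathcal B\hat v=0,
\end{equation}
with infinite initial values on $D=\{x\in\Ob:v_0(x)>0\}$.
A \emph{singular solution} is a nonnegative classical solution of
\eqref{eq:unit} on $\Ob\times(0,\infty)$ such that, as $t\downarrow0$,
\[
\hat u(t)\to u_0\ \text{ uniformly on }\Ob,\qquad
\hat v(t)\to\infty\ \text{ locally uniformly on }D.
\]
A singular solution $(u_D,v_D)$ is \emph{maximal} if $\hat u\le u_D$ and
$\hat v\ge v_D$ for every singular solution $(\hat u,\hat v)$.
There is at most one maximal singular solution.

Our main result is the following.

\begin{theorem}\label{thm:classification}
Assume \eqref{eq:data}, \eqref{eq:bc} and \eqref{eq:order}.
As $k\to\infty$, the pair $(u_k,v_k)$ converges to a limit $(u,v)$,
uniformly on $\Ob\times[\tau,T]$ for all $0<\tau<T$.
\begin{enumerate}
\item[(i)] If $\sigma>0$ and $\alpha<\sigma$, then $(u,v)=(H_1,0)$.
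\item[(ii)] If $\alpha=\sigma>0$, then $(u,v)=(E_+,E_-/\lambda_*)$, where
\begin{equation}\label{eq:lambda}
E=E[u_0-\lambda_*v_0],\qquad
\lambda_*=\Lambda\,(d_1/d_2)^{1-1/\sigma}.
\end{equation}
The constant $\Lambda>0$ depends only on the exponents and is given by
Theorem~\ref{thm:profile}.
\item[(iii)] If $\alpha<\sigma=0$, or if $\alpha=\sigma=0$ and
$d_1m_2^2>d_2m_3^2$, then the maximal singular solution exists and
$(u,v)=(u_D,0)$.
\item[(iv)] If $\sigma<0$, or if $\alpha=\sigma=0$ and
$d_1m_2^2=d_2m_3^2$, then $(u,v)=(0,0)$.
\end{enumerate}
The convergence of $u_k$ in {\rm(i)--(iii)}, and that of $v_k$ in
{\rm(ii)}, is uniform on $\Ob\times[0,T]$.
\end{theorem}

We next describe the constant $\Lambda$.
A \emph{profile} is a pair of positive functions on $\mathbb R$ such that
\begin{equation}\label{eq:profile}
\begin{gathered}
U''=U^{m_1}V^{m_2},\qquad V''=U^{m_3}V^{m_4},\qquad U'>0>V',\\
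U(-\infty)=V(+\infty)=0,\qquad U'(+\infty)<\infty,\qquad |V'(-\infty)|<\infty.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:profile}
Suppose $\alpha=\sigma>0$. Then a profile exists, and the ratio
\[
\Lambda=\frac{U'(+\infty)}{|V'(-\infty)|}
\]
is the same for all profiles.
We have $\Lambda=1$ if $\sigma=1$ or $m_1=m_4$, and
$\Lambda=\sqrt{m_2/m_3}$ if $\sigma=2$.
\end{theorem}

The condition $\alpha=\sigma$ says that $m_1+m_2=m_3+m_4$.
Where the interface is smooth, \eqref{eq:lambda} amounts to the free
boundary condition
\[
d_1^{1/\sigma}|\nabla u|=\Lambda\,d_2^{1/\sigma}|\nabla v|.
\]
For $\sigma=1$ this is the classical balance of fluxes of \cite{DHMP}.
For $\sigma=2$ it is the reflection law of gradient systems, as in
\cite{TT,DWZ2}. These two known laws are thus members of one family.

The last theorem gives the size of the vanishing components when
$\sigma\le0$.

\begin{theorem}\label{thm:rates}
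Assume \eqref{eq:data}, \eqref{eq:bc} and \eqref{eq:order}.
Let $K\subset\Omega\times(0,\infty)$ be compact.
\begin{enumerate}
\item[(i)] In case {\rm(iii)} of Theorem~\ref{thm:classification},
$u_k$ decreases to $u_D$ and $k^{1/q}v_k$ increases to $v_D$, uniformly
on $\Ob\times[\tau,T]$ for $0<\tau<T$.
Moreover, $0<u_D<H_1$ and $v_D>0$ in $\Omega\times(0,\infty)$.
\item[(ii)] If $\sigma<0$, set
\begin{equation}\label{eq:theta}
\theta_1=\frac{|\sigma|}{pq-m_2m_3},\qquad
\theta_2=\frac{|\alpha|}{pq-m_2m_3}.
\end{equation}
Then $k^{\theta_1}u_k$ and $k^{\theta_2}v_k$ lie between two positive
constants on $K$, for all $k\ge1$.
\item[(iii)] If $\alpha=\sigma=0$ and $d_1m_2^2=d_2m_3^2$, then there is
$c>0$ such that $u_k+v_k\le k^{-c}$ on $K$ for all large $k$.
\end{enumerate}
\end{theorem}

We do not identify rescaled limits in the last two cases.
As an example, take the reaction terms $ku^2v$ and $kuv^2$.
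The component with the larger diffusivity occupies all of $\Omega$
instantly, however small its initial mass, and both components vanish if
$d_1=d_2$.
For the reaction terms $kuv^2$ and $kuv$, the limit is a one-phase
Stefan problem when $d_2=0$ \cite{IMMN,Tclass}, but it is the heat
equation for every $d_2>0$.

For $\sigma>0$ we work with half-relaxed limits \cite{CIL} and use the
profile to show that they satisfy \eqref{eq:stefan} in the viscosity
sense. This follows the approach of Barles and Souganidis \cite{BS} to
front propagation, and it needs no uniform regularity estimate for
\eqref{eq:four} and no regularity of the interface.
We then compare discontinuous viscosity supersolutions with the weak
solution, up to the boundary.
That argument recasts, by doubling of variables, the space-time
convolutions used for Stefan problems in \cite{ACS,KP}.
For $\sigma\le0$ we scale $k$ out of the system and construct barriers
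on moving balls. Monotonicity in $k$ at $\sigma=0$ was used for $d_2=0$
in \cite{Tper,Tclass}.

Section~\ref{sec:common} collects the basic estimates.
Section~\ref{sec:stefan} contains the comparison principle for
\eqref{eq:stefan}.
Section~\ref{sec:positive} deals with $\sigma>0$, and
Section~\ref{sec:critical} with $\sigma\le0$.

\section{Common estimates}\label{sec:common}

The letters $C$ and $c$ stand for positive constants that do not depend
on $k$. We write
\[
\cL_i=\partial_t-d_i\Delta,\qquad
\Omega^*=\begin{cases}\Omega&\text{Dirichlet},\\ \Ob&\text{Neumann},\end{cases}
\]
and let $\Gamma$ be the complement of $\Omega^*\times(0,\infty)$ in
$\Ob\times[0,\infty)$.
Neighborhoods and local extrema are relative to $\Ob\times[0,\infty)$.
Conditions on normal derivatives are imposed at points of
$\Omega^*\cap\partial\Omega$ only, so they are void in the Dirichlet case.

Fix $\omega\in C^\infty(\Ob)$ and $\omega_0>0$ such that $0<\omega\le1$
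in $\Omega$ and $\omega=\operatorname{dist}(\cdot,\partial\Omega)$ on
$\{\omega\le\omega_0\}$, a neighborhood of $\partial\Omega$.
Then $\partial_\nu\omega=-1$. Set
\[
\varrho(x,y)=e^{-K_0(\omega(x)+\omega(y))}|x-y|^2.
\]
Since $(x-y)\cdot\nu(x)\ge-C|x-y|^2$ for $x\in\partial\Omega$ and
$y\in\Ob$, we can fix $K_0$ so that
\begin{equation}\label{eq:normal}
\nu(x)\cdot\nabla_x\varrho(x,y)>0
\qquad(x\in\partial\Omega,\ y\in\Ob,\ y\ne x).
\end{equation}
A \emph{region} is a relatively open subset $Q$ of
$\Omega^*\times(t_1,t_2]$, where $0\le t_1<t_2<\infty$.
Its parabolic boundary is $\partial_pQ=\overline Q\setminus Q$.

We begin with the comparison principle for competitive systems, in a
form that allows unbounded barriers.

\begin{lemma}\label{lem:comparison}
Let $(u,v)$ be a bounded nonnegative classical solution of
\eqref{eq:four} in a region $Q$, with $\partial_\nu u=\partial_\nu v=0$.
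Let $\lu,\ov\in C^{2,1}(Q)$, with $\lu$ bounded above, $\ov\ge0$,
$\partial_\nu\lu\le0\le\partial_\nu\ov$, and
\begin{equation}\label{eq:pair}
\cL_1\lu+k\lu^{m_1}\ov^{m_2}\le0\ \text{ where }\lu>0,\qquad
\cL_2\ov+k\lu_+^{m_3}\ov^{m_4}\ge0.
\end{equation}
If the upper limit of $\max\{\lu-u,v-\ov\}$ is nonpositive at every
point of $\partial_pQ$, then $\lu\le u$ and $v\le\ov$ in $Q$.
\end{lemma}

\begin{proof}
Otherwise, for any $L>0$, the function
$e^{\omega-Lt}\max\{\lu-u,v-\ov\}$ attains a maximum $\eps>0$ in $Q$.
Both differences are then at most $h=\eps e^{Lt-\omega}$, and one of
them equals $h$ at the maximum point.
This point is not on $\partial\Omega$, because $\partial_\nu h>0$.
If $\lu-u=h$ there, then
\[
(L-C)h\le\cL_1(\lu-u)\le ku^{m_1}(v^{m_2}-\ov^{m_2})\le C_kh.
\]
If $v-\ov=h$ there, then
\[
(L-C)h\le\cL_2(v-\ov)\le kv^{m_4}(\lu_+^{m_3}-u^{m_3})\le C_kh.
\]
As $C_k$ does not depend on $L$, both are impossible for large $L$.
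\end{proof}

The next estimate is of Keller--Osserman type.

\begin{lemma}\label{lem:absorption}
Let $r\ge0$ and $(x_0,t_0)\in\Omega^*\times(0,\infty)$.
Suppose that, in a fixed neighborhood of this point, $y_k\ge0$ are
uniformly bounded $C^{2,1}$ functions with
$\cL_iy_k\le-cky_k^{1+r}$ and $\partial_\nu y_k=0$.
If $\gamma>0$ and $r\gamma<1$, then $y_k=o(k^{-\gamma})$ uniformly near
$(x_0,t_0)$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{\omega}\bigl(\eps-\varrho(x,x_0)-(t-t_0)^2\bigr)_+$ with
$\eps$ small. By \eqref{eq:normal}, a positive maximum of
$\zeta^{2\gamma}y_k$ is not attained on $\partial\Omega$.
Differentiating $2\gamma\log\zeta+\log y_k$ at the maximum gives
$\cL_iy_k\ge-C\zeta^{-2}y_k$, and hence $\zeta^2y_k^r\le C/k$.
At that point,
\[
\zeta^{2\gamma}y_k=(\zeta^2y_k^r)^\gamma y_k^{1-r\gamma}\le Ck^{-\gamma}.
\]
The claim follows by applying this with a slightly larger $\gamma$.
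\end{proof}

On $\Ob\times[0,\infty)$ we define the half-relaxed limits
\[
u_*(Y)=\liminf_{k\to\infty,\ Y'\to Y}u_k(Y'),\qquad
u^*(Y)=\limsup_{k\to\infty,\ Y'\to Y}u_k(Y'),
\]
and likewise $v_*$ and $v^*$.
They are lower and upper semicontinuous, respectively, and $u_*=u^*$
implies locally uniform convergence.
If $u_*(Y)>0$ and $Y\notin\Gamma$, then Lemma~\ref{lem:absorption}
applies to $v_k$ with $r=q$. Using \eqref{eq:bounds} on $\Gamma$, we get
\begin{equation}\label{eq:segregation}
u_*v^*=0\quad\text{on }\Ob\times[0,\infty).
\end{equation}

Finally, we record standard facts about \eqref{eq:stefan}.

\begin{lemma}\label{lem:stability}
Problem \eqref{eq:stefan} has a unique weak solution, and it is
continuous on $\Ob\times[0,\infty)$.
The same holds if $\cD$ is replaced by a Lipschitz function $\cD_j$
whose derivative lies between $d_1$ and $d_2$.
If $\cD_j$ is smooth, the solution is smooth on $\Ob\times(0,\infty)$.
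If $\cD_j\to\cD$ and $g_j\to g$ uniformly, then the corresponding
solutions converge to $E[g]$ uniformly on $\Ob\times[0,T]$ for every $T$.
\end{lemma}

\begin{proof}
Uniqueness follows by testing the difference of two equations with
$\int_t^T(\cD(E_1)-\cD(E_2))\,ds$.
Every weak solution solves a linear equation
$\partial_tE=\operatorname{div}(a\nabla E)$ with a measurable
coefficient between $d_1$ and $d_2$.
The maximum principle, the energy estimate and the De Giorgi--Nash
estimates up to the parabolic boundary \cite{LSU,Lieberman} therefore
give bounds in $L^\infty$ and in $L^2(0,T;H^1(\Omega))$, and a modulus
of continuity on $\Ob\times[0,T]$.
These are uniform for data in a compact subset of $C(\Ob)$.
Compactness and uniqueness give the convergence statement.
Solvability and regularity for smooth $\cD_j$ are classical
\cite[Chapter~V]{LSU}, and existence in general follows by approximation.
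\end{proof}

\section{The limiting Stefan problem}\label{sec:stefan}

In terms of $w=\cD(E)$, equation \eqref{eq:stefan} reads $\cL_1w=0$ in
$\{w>0\}$ and $\cL_2w=0$ in $\{w<0\}$, with no jump of the gradient.

Let $Z$ be bounded and lower semicontinuous on $\Ob\times[0,\infty)$.
A $C^2$ function $\phi$ is a \emph{test function} for $Z$ at
$Y=(y,s)\notin\Gamma$ if $Z-\phi$ has a local minimum at $Y$ and, in
case $y\in\partial\Omega$, $\partial_\nu\phi(Y)<0$.
We call $Z$ a \emph{supersolution} if every test function satisfies
\begin{equation}\label{eq:visc}
\cL_i\phi(Y)\ge0\quad\text{for some }i\in\{1,2\},
\end{equation}
where one can take $i=1$ if $Z(Y)>0$, and $i=2$ if $Z(Y)<0$.

The first lemma uses only \eqref{eq:visc}, without the rule for
choosing $i$.

\begin{lemma}\label{lem:flat}
Suppose that every test function for $Z$ satisfies \eqref{eq:visc}.
Let $(y_0,s_0)\notin\Gamma$ and $l\in\mathbb R$.
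If, for some $c,h_0>0$, we have $Z>l$ on
\[
P=\{(y,s):0<s_0-s\le h_0,\ \varrho(y,y_0)\le c\sqrt{s_0-s}\},
\]
then $Z(y_0,s_0)>l$.
\end{lemma}

\begin{proof}
We first note a comparison property.
Let $Q$ be a region, and let $\phi\in C^2(\overline Q)$ satisfy
$\cL_1\phi<0$ and $\cL_2\phi<0$ on $\overline Q$,
$\partial_\nu\phi\le0$, and $\phi\le Z$ on $\partial_pQ$.
Then $\phi\le Z$ in $Q\cap\{t<t_2\}$.
Indeed, otherwise $\phi+\eps\omega-\eps/(t_2-t)$ would be a test
function violating \eqref{eq:visc} for small $\eps$.

We may assume $l=0$. Write $\varrho_0=\varrho(\cdot,y_0)$ and
$\tau=s_0-s$, and fix $C_1>2(d_1+d_2)\|\Delta\varrho_0\|_\infty$.
Decrease $h_0$ so that $C_1\sqrt{h_0}\le c/2$ and
$\overline P\cap\Gamma=\emptyset$. The function
\[
\phi_1=\eps\Bigl(\frac c2+C_1\sqrt\tau-\frac{\varrho_0}{\sqrt\tau}\Bigr)
\]
satisfies $\cL_i\phi_1<0$ for $i=1,2$ and $\partial_\nu\phi_1\le0$, and
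it is nonpositive where $\varrho_0=c\sqrt\tau$.
For small $\eps>0$ it lies below $Z$ on $P\cap\{\tau=h_0\}$.
Hence $Z\ge\phi_1$ on $P$.

Let $0<h<h_0$. We have shown that $Z\ge\eps c/4$ on the bottom of
$\{\varrho_0<c\sqrt h/4\}\times(s_0-h,s_0+h]$.
On this region we compare $Z$ with
\[
\phi_2=\frac{\eps c}4-\frac A{\sqrt h}\bigl(\varrho_0+C_1(s-s_0+h)\bigr),
\]
where $A>0$ is independent of $h$ and $(\eps-A)c/4\le\inf Z$.
This gives $Z(y_0,s_0)\ge\eps c/4-AC_1\sqrt h$, which is positive for
small $h$.
\end{proof}

\begin{lemma}\label{lem:limitcomparison}
Let $W$ be a supersolution and let $w=\cD(E[g])$.
If $W>w$ on $\Gamma$, then $W>w$ on $\Ob\times[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\cD_j$ be the mollification of $\cD$ by an even kernel supported in
$[-1/j,1/j]$, let $E_j$ be the corresponding solution with datum $g$,
and put $w_j=\cD_j(E_j)$. Then $w_j\to w$ locally uniformly,
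$\partial_\nu w_j=0$, and
\[
\partial_tw_j=a_j\Delta w_j,\qquad a_j=\cD_j'(E_j)\ \text{ between $d_1$ and $d_2$}.
\]
All test functions for $-w_j$ satisfy \eqref{eq:visc}.
By the usual stability of strict local minima, so do all test functions
for $-w$. Thus Lemma~\ref{lem:flat} applies to both $W$ and $-w$.

\emph{Step 1: the closest pairs.}
Suppose that $w\ge W$ at some point $(x_*,t_*)$, and put $T=t_*+1$.
For $X=(x,t)\in\Ob\times[0,T)$ and $Y=(y,s)\in\Ob\times[0,\infty)$, set
\[
J(X,Y)=e^{Lt}\bigl(\varrho(x,y)^2+(t-s)^4\bigr)+\frac\beta{T-t}.
\]
The constant $L>0$ depends only on $\Omega,d_1,d_2$ and is specified at
the end of the proof. We have
\begin{equation}\label{eq:gain}
J_t+J_s\ge Le^{Lt}\bigl(\varrho^2+(t-s)^4\bigr)+\beta/T^2.
\end{equation}
The set $S=\{J\le2\beta\}$ is compact, and $|X-Y|\le C\beta^{1/4}$ on $S$.
Fix $\beta>0$ so small that $|\nabla_x\varrho|\ge c|x-y|$ on $S$ and,
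for some $\eta>0$,
\begin{equation}\label{eq:separation}
W(Y)-w(X)\ge2\eta\quad\text{if $(X,Y)\in S$ and $X$ or $Y$ lies in $\Gamma$}.
\end{equation}
This is possible by lower semicontinuity.
Let $J_0\in(0,\beta]$ be the minimum of $J$ on the closed set
$\mathcal C=\{w(X)\ge W(Y)\}$.
For every minimizer $(X,Y)$ we have $X,Y\notin\Gamma$.

We claim that every minimizer has $x\ne y$. Suppose $x=y$.
By \eqref{eq:gain}, $J_s>0$ or $J_t>0$.
If $J_s>0$, then $J(X,Y')<J_0$ whenever $Y'=(y',s')$ satisfies
$0<s-s'\le h_0$ and $\varrho(y',y)\le c\sqrt{s-s'}$, with $c,h_0$ small.
Hence $W(Y')>w(X)$ for these $Y'$, and Lemma~\ref{lem:flat} gives
$W(Y)>w(X)$, a contradiction.
If $J_t>0$, the same argument applies to $-w$ at $X$, with $l=-W(Y)$.
By compactness, there is $r>0$ such that
\begin{equation}\label{eq:nonhorizontal}
|x-y|>r\quad\text{on }\mathcal C\cap\{J=J_0\}.
\end{equation}
At a minimizer we can therefore decrease $J$ by an arbitrarily small
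move of $x$ within $\Ob$; if $x\in\partial\Omega$, this follows from
\eqref{eq:normal}. As $w$ is continuous, $w(X)=W(Y)$ there. Thus
\begin{equation}\label{eq:ordered}
w(X)\le W(Y)\quad\text{on }\{J\le J_0\}.
\end{equation}

\emph{Step 2: penalization.}
Choose $\eps_j\downarrow0$ such that $|w_j-w|\le\eps_j$ for $t\le T$,
$a_j=d_1$ where $w_j>\eps_j$, and $a_j=d_2$ where $w_j<-\eps_j$.
Choose smooth convex functions $G_j$ with
\[
G_j(0)=0,\quad G_j'(0)=1,\quad
G_j''=\eps_j^{-1/2}\ \text{ on }[-8\eps_j,8\eps_j],\quad
\sup|G_j'-1|\to0.
\]
Then $z_j=G_j(w_j)\ge w-\eps_j$, $z_j\to w$ uniformly for $t\le T$, and
\begin{equation}\label{eq:z}
\partial_tz_j=a_j\bigl(\Delta z_j-\Theta_j|\nabla z_j|^2\bigr),\qquad
\Theta_j=G_j''(w_j)/G_j'(w_j)^2\ge0.
\end{equation}
Let $\mu>0$ be a large constant, independent of $j$, and set
\[
\begin{gathered}
\Psi_j(\xi)=\eta\bigl(e^{-\mu J_0}-e^{-\mu\xi}\bigr)+\ell_j(\xi-J_0)_+^3,\\
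F_j(X,Y)=z_j(X)-W(Y)-\Psi_j(J(X,Y))+\eps_j\bigl(\omega(x)+\omega(y)\bigr).
\end{gathered}
\]
From now on $(X,Y)$ denotes a maximum point of $F_j$ on $S$, and $j$ is
large. Evaluating $F_j$ at a minimizer from Step~1 shows that the
maximum is at least $-\eps_j$. Hence
\begin{equation}\label{eq:upper}
W(Y)+\Psi_j(J)\le z_j(X)+3\eps_j.
\end{equation}
In particular $\ell_j(J-J_0)_+^3\le C$.
By \eqref{eq:ordered} and upper semicontinuity, we can choose $\ell_j$
so large that
\begin{equation}\label{eq:lower}
J\le J_0+\eps_j<2\beta,\qquad W(Y)\ge w(X)-\eps_j.
\end{equation}
Since $\Psi_j(J)\ge-\eta$, \eqref{eq:separation} and \eqref{eq:upper}
show that $X,Y\notin\Gamma$.
Also $x\notin\partial\Omega$, since the outward normal derivative of
$F_j$ in $x$ is at most $-\eps_j$.
Put $P_j=\Psi_j'(J)\ge\eta\mu e^{-2\mu\beta}$. At $X$ we have
\begin{equation}\label{eq:maxconditions}
\begin{gathered}
\partial_tz_j=P_jJ_t,\qquad
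\nabla z_j=P_j\nabla_xJ-\eps_j\nabla\omega,\\
\Delta z_j\le P_j\Delta_xJ+\Psi_j''(J)|\nabla_xJ|^2+C\eps_j.
\end{gathered}
\end{equation}

\emph{Step 3: the case $J\le J_0$.}
Here $\Psi_j''(J)=-\mu P_j$.
From \eqref{eq:z} and \eqref{eq:maxconditions} we get
\[
J_t\le C|x-y|^2-c\mu|x-y|^6+o(1)\qquad(j\to\infty).
\]
By \eqref{eq:normal}, $-\Psi_j(J(X,\cdot))+\eps_j\omega$ is a test
function for $W$ at $Y$. So \eqref{eq:visc} gives
$J_s\le C|x-y|^2+o(1)$.
The constants do not depend on $\mu$, and \eqref{eq:gain} yields
$\beta/T^2\le C\mu^{-1/2}+o(1)$.
We fix $\mu$ so that this fails. Then $J>J_0$ for all large $j$.

\emph{Step 4: the case $J>J_0$.}
Now $\Psi_j(J)\ge0$.
By \eqref{eq:upper} and \eqref{eq:lower}, every limit point of $(X,Y)$
as $j\to\infty$ lies in $\mathcal C\cap\{J=J_0\}$.
Hence $|x-y|>r$ by \eqref{eq:nonhorizontal}, and
\eqref{eq:maxconditions} gives
\begin{equation}\label{eq:hopf}
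|\nabla z_j(X)|^2/P_j\ge c>0\quad\text{independently of }j.
\end{equation}

The vectors $\nabla_x\varrho$ and $-\nabla_y\varrho$ have length
comparable to $|x-y|$ and differ by $O(|x-y|^2)$.
So there is a matrix $M$, equal to $\kappa>0$ times an orthogonal
matrix, with
\[
M^{\mathsf T}\nabla_x\varrho+\nabla_y\varrho=0,\qquad |M-I|\le C|x-y|.
\]
We may assume that $\beta$ was chosen so small that $1/2\le\kappa\le2$.
Put $\tilde x(y')=x+M(y'-y)$.
At $y'=y$, the function $\varrho(\tilde x(y'),y')$ has zero gradient.
Its Hessian there is $O(|x-y|^2)$, because $\tilde x(y')-y'$ is affine
with derivative $M-I$. Define
\[
\phi(y',s')=z_j(\tilde x(y'),t)
-\Psi_j\bigl(J((\tilde x(y'),t),(y',s'))\bigr)
+\eps_j\bigl(\omega(\tilde x(y'))+\omega(y')\bigr).
\]
Then $W-\phi$ has a local minimum at $Y$.
Since $\nabla_xF_j=0$, we have
$\nabla\phi(Y)=-P_j\nabla_yJ+\eps_j\nabla\omega(y)$.
Thus $\phi$ is a test function, by \eqref{eq:normal}. At $Y$,
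\[
\partial_s\phi=-P_jJ_s,\qquad
\Delta\phi\ge\kappa^2\Delta z_j(X)-CP_je^{Lt}\varrho^2-C\eps_j,
\]
where $C$ depends only on $\Omega$.
Let $i$ be the index given by the definition of a supersolution.
Using \eqref{eq:z} and \eqref{eq:maxconditions}, we obtain
\begin{equation}\label{eq:key}
\frac{J_t}{a_j}+\frac{J_s}{\kappa^2d_i}
+\frac{\Theta_j|\nabla z_j|^2}{P_j}\le Ce^{Lt}\varrho^2+o(1).
\end{equation}

If $|w_j(X)|\le8\eps_j$ along a subsequence, then $\Theta_j\to\infty$.
This contradicts \eqref{eq:hopf} and \eqref{eq:key}, because $J_t$ and
$J_s$ are bounded on $S$.
If $w_j(X)>8\eps_j$, then $W(Y)>0$ by \eqref{eq:lower}.
If $w_j(X)<-8\eps_j$, then $z_j(X)<-4\eps_j$, and $W(Y)<0$ by
\eqref{eq:upper}.
In both remaining cases $a_j=d_i$. By Young's inequality,
\[
|\kappa^{-2}-1||J_s|\le Ce^{Lt}|x-y||t-s|^3
\le Ce^{Lt}\bigl(\varrho^2+(t-s)^4\bigr).
\]
So \eqref{eq:key} gives
$J_t+J_s\le C_*e^{Lt}(\varrho^2+(t-s)^4)+o(1)$, where $C_*$ depends only
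on $\Omega,d_1,d_2$. With $L=C_*$, this contradicts \eqref{eq:gain}.
\end{proof}

\section{Invasion and segregation regimes}\label{sec:positive}

We first construct a profile by two-parameter shooting.

\begin{lemma}\label{lem:profile}
If $\alpha=\sigma>0$, then a profile exists. Every profile satisfies
\begin{equation}\label{eq:slopes}
(U')^2\ge\frac{2U^{m_1+1}V^{m_2}}{m_1+1},\qquad
(V')^2\ge\frac{2U^{m_3}V^{m_4+1}}{m_4+1}.
\end{equation}
\end{lemma}

\begin{proof}
For $(a,b)\in\Sigma=[0,A]^2$, solve the equations in \eqref{eq:profile},
with $|U|$ and $|V|$ on the right, subject to
\[
U(0)=V(0)=1,\qquad U'(0)=a,\qquad V'(0)=-b.
\]
Let $(z_1,z_2)\ni0$ be the largest interval on which the solution exists
and both components are positive. They are strictly convex there.
Let $F_+$ be the set of parameters for which $V'>0$ somewhere in
$(0,z_2)$.
Let $F_-$ be the set for which $z_2<\infty$, the solution continues past
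$z_2$, and $V(z_2)=0$. In that case $V'(z_2)<0$ by uniqueness.
The two sets are relatively open in $\Sigma$, and they are disjoint by
convexity. Clearly $\{b=0\}\subset F_+$.
If $b=A$, then $(U,V)$ differs from $(1+az,1-Az)$ by $O(A^{-2})$ on
$[0,2/A]$, uniformly in $a\le A$. So $\{b=A\}\subset F_-$ for large $A$.

The continuous function
$\operatorname{dist}(\cdot,\Sigma\setminus F_+)
-\operatorname{dist}(\cdot,\Sigma\setminus F_-)$
is positive on $\{b=0\}$, negative on $\{b=A\}$, and zero exactly
outside $F_+\cup F_-$.
The same construction for $U$ on $z<0$ gives a function with opposite
signs on $\{a=0\}$ and $\{a=A\}$.
By the Poincar\'e--Miranda theorem they have a common zero.
For this choice of $(a,b)$ we have $U'>0>V'$ on $(z_1,z_2)$.

As $z\uparrow z_2$, $U$ tends to infinity.
This follows from convexity if $z_2=\infty$, and from $(a,b)\notin F_-$
otherwise. We claim that $V\to0$. If not, then
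\[
\int_0^{z_2}U^{m_3}\,dz\le C\int_0^{z_2}V''\,dz\le Cb.
\]
On $[0,z_2)$ we have $U\ge1$ and $U''\le U^{m_1}$, whence
$U'\le CU^{1+p/2}$.
Since $p<m_3$, this gives $(\log U)'\le CU^{m_3}$.
Then $U$ is bounded, a contradiction.
In the same way, $V\to\infty$ and $U\to0$ as $z\downarrow z_1$.

Integrating $2U'U''$ over $(z_1,z)$ and $-2V'V''$ over $(z,z_2)$, and
using monotonicity, we obtain \eqref{eq:slopes}.
This calculation applies to any profile. On $[0,z_2)$ it follows that
\[
\frac{U''}{U'}\le CU^{p/2}V^{m_2/2}
=C\Bigl(\frac VU\Bigr)^{\sigma/2}U^{m_3/2}V^{q/2}
\le-CV^{\sigma/2-1}V'.
\]
The last expression is integrable because $\sigma>0$.
So $U'$ is bounded, and $z_2=\infty$.
Symmetrically, $V'$ is bounded and $z_1=-\infty$.
\end{proof}

For the rest of this section, suppose $\sigma>0$ and $\alpha\le\sigma$.
Put $m=p+\sigma\ge m_3$.
Lemma~\ref{lem:profile} applies to the exponents $(m_1,m_2,m,m_4)$.
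Fix any profile $(U,V)$ for these exponents, and set
\[
\lambda_0=\frac{U'(+\infty)}{|V'(-\infty)|}
\Bigl(\frac{d_1}{d_2}\Bigr)^{1-1/\sigma},\qquad
\lambda_*=\begin{cases}\lambda_0&\alpha=\sigma,\\0&\alpha<\sigma.\end{cases}
\]
Fix $\lambda>\lambda_*$. Our aim is to show that
\[
W=d_1u_*-\lambda d_2v^*=\cD(u_*-\lambda v^*)
\]
is a supersolution; the second equality is due to \eqref{eq:segregation}.
Put $w_0=\cD(u_0-\lambda v_0)$.
Let $\vartheta=(\lambda/\lambda_0)^\sigma$ if $\alpha=\sigma$, and
$\vartheta=2$ if $\alpha<\sigma$. Then $\vartheta>1$, and
$\kappa=\vartheta(\lambda_0/\lambda)^\sigma$ satisfies in both cases
\begin{equation}\label{eq:kappa}
\kappa\,\xi^m\le\xi^{m_3}\quad\text{for all small }\xi\ge0.
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $B$ be an open ball with $\overline B\cap\Ob\subset\Omega^*$, and
let $Q=(B\cap\Omega^*)\times(t_1,t_2]$.
Suppose that $\phi\in C^2(\overline Q)$ has the following properties.
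\begin{enumerate}
\item[(a)] $\cL_1\phi<0$ on $\{\phi\ge0\}$, $\cL_2\phi<0$ on
$\{\phi\le0\}$, and $\partial_\nu\phi\le0$.
\item[(b)] For some $b>0$, we have $1<b|\nabla\phi|^2<\vartheta$ on
$\{\phi=0\}$.
\item[(c)] $\phi<W$ on $\partial_pQ\cap\{t>0\}$.
If $t_1=0$, then also $\phi(0)<w_0$, and $\phi<0$ for $x\in\partial B$.
\end{enumerate}
Then $W\ge\phi$ in $Q\cap\{t<t_2\}$.
If $t_1=0$, this also holds on $(B\cap\Omega^*)\times\{0\}$.
\end{lemma}

\begin{proof}
Let $\eps_k=\eps_1k^{-1/(m_1+m_2+1)}$ and
\[
U_k(z)=\frac{\eps_kU(z/\eps_k)}{d_1U'(+\infty)},\qquad
V_k(z)=\frac{\eps_kV(z/\eps_k)}{\lambda d_2|V'(-\infty)|}.
\]
Since $m_1+m_2=m+m_4$, we have
\[
d_1U_k''=b_1kU_k^{m_1}V_k^{m_2},\qquad d_2V_k''=b_2kU_k^mV_k^{m_4},
\]
where $b_1,b_2$ do not depend on $k$ and
\[
\frac{b_1}{b_2}=\frac{d_1}{d_2}
\Bigl(\frac{\lambda d_2|V'(-\infty)|}{d_1U'(+\infty)}\Bigr)^\sigma
=\Bigl(\frac\lambda{\lambda_0}\Bigr)^\sigma=\frac\vartheta\kappa.
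\]
We choose $\eps_1$ so that $b_1=b$. Locally uniformly on $\mathbb R$,
\begin{equation}\label{eq:outer}
U_k(z)\to z_+/d_1,\qquad V_k(z)\to z_-/(\lambda d_2).
\end{equation}
By monotonicity and convexity,
\begin{equation}\label{eq:inner}
U_k\ge c\eps_k,\ \ U_k'\ge c\quad(z\ge0),\qquad
V_k\ge c\eps_k,\ \ -V_k'\ge c\quad(z\le0).
\end{equation}

Because $\sigma>0$, there are $\gamma_1,\gamma_2$ with
$p\gamma_1<1<m\gamma_1$ and $q\gamma_2<1<m_2\gamma_2$.
Put $\delta_i=k^{-\gamma_i}$.
As $m$ and $m_2$ are less than $m_1+m_2+1$,
\begin{equation}\label{eq:delta}
k\delta_1^m\to0,\qquad k\delta_2^{m_2}\to0,\qquad
k\delta_2^q\to\infty,\qquad \delta_1+\delta_2=o(\eps_k).
\end{equation}
By \eqref{eq:outer}, Lemma~\ref{lem:absorption} in one dimension applies
to $U_k$ on $z<0$ and to $V_k$ on $z>0$.
Also $|V_k'(z)|\le2V_k(z/2)/z$ for $z>0$. Hence, locally uniformly,
\begin{equation}\label{eq:tails}
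U_k=o(\delta_1)\quad(z<0),\qquad V_k+|V_k'|=o(\delta_2)\quad(z>0).
\end{equation}

We claim that, for large $k$, the functions
\[
\lu=U_k(\phi)-\delta_1,\qquad \ov=V_k(\phi)+\delta_2
\]
satisfy \eqref{eq:pair}.
By (a) and (b), there are $h,\eta>0$ such that $\cL_1\phi\le-\eta$ on
$\{\phi\ge-h\}$, $\cL_2\phi\le-\eta$ on $\{\phi\le h\}$, and
\[
b_1|\nabla\phi|^2\ge1+\eta,\qquad (1+\eta)b_2|\nabla\phi|^2\le\kappa
\qquad\text{on }\{|\phi|\le h\}.
\]
We take $h$ so small that \eqref{eq:kappa} holds for $\xi\le2h/d_1$.
By \eqref{eq:inner} and the last relation in \eqref{eq:delta},
\begin{equation}\label{eq:shifts}
\begin{aligned}
\ov^{m_2}&\le(1+\eta)V_k^{m_2}+C\delta_2^{m_2}\ind{\{\phi\ge0\}},\\
U_k^m&\le(1+\eta)\lu_+^m+C\delta_1^m\ind{\{\phi\le0\}}.
\end{aligned}
\end{equation}

Consider a point where $\lu>0$. There $\phi>-h$ by \eqref{eq:tails}, and
\[
k\lu^{m_1}\ov^{m_2}\le d_1U_k''|\nabla\phi|^2
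+Ck\delta_2^{m_2}\ind{\{\phi\ge0\}}.
\]
This follows from \eqref{eq:shifts} if $\phi\le h$, and from
$\ov\le2\delta_2$ if $\phi\ge h$.
Since $\cL_1\lu=U_k'\cL_1\phi-d_1U_k''|\nabla\phi|^2$, we deduce from
\eqref{eq:inner} and \eqref{eq:delta} that
\[
\cL_1\lu+k\lu^{m_1}\ov^{m_2}\le-\eta U_k'+o(1)\ind{\{\phi\ge0\}}\le0.
\]
Similarly, on $\{\phi\le h\}$,
\[
d_2V_k''|\nabla\phi|^2\le k\lu_+^{m_3}\ov^{m_4}
+Ck\delta_1^m\ind{\{\phi\le0\}}.
\]
This follows from \eqref{eq:shifts} and \eqref{eq:kappa} if
$\phi\ge-h$, and from $U_k\le\delta_1$ if $\phi\le-h$. Therefore
\[
\cL_2\ov+k\lu_+^{m_3}\ov^{m_4}\ge\eta|V_k'|-o(1)\ind{\{\phi\le0\}}\ge0
\quad\text{on }\{\phi\le h\}.
\]
On $\{\phi\ge h\}$ we have $k\lu_+^{m_3}\ov^{m_4}\ge ck\delta_2^{m_4}$,
whereas
\[
|\cL_2\ov|\le C|V_k'|+CkV_k^{m_4}=o(k\delta_2^{m_4})
\]
by \eqref{eq:tails} and $k\delta_2^q\to\infty$. This proves the claim.
Moreover, $\partial_\nu\lu\le0\le\partial_\nu\ov$.

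We next show that $\lu\le u_k$ and $v_k\le\ov$ on $\partial_pQ$ for
large $k$. By compactness it is enough to do so near each
$Y=(y,s)\in\partial_pQ$.

If $\phi(Y)<0$, then $\lu\le0$ near $Y$ by \eqref{eq:tails}.
Also $\lambda d_2v^*(Y)<|\phi(Y)|$.
This follows from (c) together with \eqref{eq:segregation} if $s>0$,
and with \eqref{eq:bounds} if $s=0$.
Hence $v_k\le\ov$ near $Y$ by \eqref{eq:outer}.

If $\phi(Y)\ge0$ and $s>0$, then $d_1u_*(Y)>\phi(Y)\ge0$.
Near $Y$ we get $\lu\le u_k$ from \eqref{eq:outer}, and
$v_k\le\delta_2\le\ov$ from Lemma~\ref{lem:absorption}.

If $\phi(Y)\ge0$ and $s=0$, then $y\in B$.
The nearby points of $\partial_pQ$ thus have $t=0$, and there $v_0=0$
and $d_1u_0>\phi_+$.

Lemma~\ref{lem:comparison} and \eqref{eq:outer} now give
$d_1u_k-\lambda d_2v_k\ge\phi-o(1)$ uniformly on $\overline Q$.
At the points in question, \eqref{eq:segregation} then shows that
$W\ge\phi$; indeed $d_1u_*\ge\phi_+$ and $\lambda d_2v^*\le\phi_-$ there.
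\end{proof}

\begin{lemma}\label{lem:super}
The function $W$ is a supersolution, and $W(0)\ge w_0$ on $\Ob$.
In the Dirichlet case, $W=0$ on $\partial\Omega\times[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\phi$ be a test function at $Y=(y,s)$.
We may assume that $\phi(Y)=W(Y)$ and, after subtracting
$|\cdot-Y|^4$, that the minimum is strict.

\emph{Step 1: $W(Y)\ne0$ or $\nabla\phi(Y)\ne0$.}
Suppose that the required inequality fails.
On a sufficiently small cylinder centered at $Y$, the function
$\phi+\eps$ then satisfies (a)--(c) of Lemma~\ref{lem:barrier} for small
$\eps>0$. Hence $W(Y)\ge\phi(Y)+\eps$, a contradiction.
This step covers all $y\in\partial\Omega$, so from now on $y\in\Omega$.

\emph{Step 2: $W(Y)=0$, $\nabla\phi(Y)=0$ and $\nabla^2\phi(Y)=0$.}
Translate $Y$ to the origin and suppose that $\partial_t\phi(Y)=-2A<0$.
Choose $A'>0$ so small that $\psi=-At-A'|x|^2$ satisfies $\cL_i\psi<0$
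for $i=1,2$.
For small $r$ we have $W\ge\phi>\psi$ on $\overline{B_r}\times[-r,0]$,
except at the origin.
Choose $\eps>0$ such that $W>\psi+\eps$ on the parabolic boundary of
this cylinder.
There is a first time $t_*\in(-r,0]$ at which $W\le\psi+\eps$ somewhere
in $B_r$.

For small $\tau>0$, and then for $\eps'$ slightly larger than $\eps$,
we have $W>\psi+\eps'$ on the parabolic boundary of
$B_r\times(t_*-\tau,t_*+\tau]$.
On the zero set of $\psi+\eps'$ we have $|\nabla\psi|^2=4A'(\eps'-At)$.
Since $\eps'-At_*\ge\eps$, condition (b) holds if $\tau$ is small.
Lemma~\ref{lem:barrier} gives $W\ge\psi+\eps'$ at time $t_*$, a
contradiction. Hence $\partial_t\phi(Y)\ge0$.

\emph{Step 3: $W(Y)=0$ and $\nabla\phi(Y)=0$.}
We use a device of Barles and Georgelin \cite{BG}. The function
\[
(x',y',s')\mapsto W(y',s')-\phi(x',s')+j|x'-y'|^4
\]
has local minimum points $(x_j,y_j,s_j)\to(y,y,s)$ as $j\to\infty$.
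If $x_j\ne y_j$, then $\phi(\cdot+x_j-y_j,\cdot)$ is a test function at
$(y_j,s_j)$ with gradient $4j|x_j-y_j|^2(x_j-y_j)\ne0$, and Step~1 applies.
If $x_j=y_j$, then $\Delta\phi(x_j,s_j)\le0$.
In this case Steps~1 and~2, applied to $\phi(x_j,s')-j|x_j-y'|^4$, give
$\partial_t\phi(x_j,s_j)\ge0$.
Either way $\max_i\cL_i\phi(x_j,s_j)\ge0$, and \eqref{eq:visc} follows.

\emph{Step 4: the values on $\Gamma$.}
The assertions follow from \eqref{eq:bounds}, except at initial points
$x_0$ with $u_0(x_0)>0$.
At such a point let $0<l<w_0(x_0)$ and
\[
\phi=l-A\varrho(x,x_0)-A't.
\]
On $\{\phi=0\}$ we have
$|\nabla\phi|^2=4A(l-A't)e^{-2K_0\omega(x_0)}(1+O(|x-x_0|))$.
Choose in turn a small ball $B$ centered at $x_0$, a large $A$, a large
$A'$, and a small $t_2$.
Then Lemma~\ref{lem:barrier} applies with $t_1=0$ and gives
$W(x_0,0)\ge l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification} for $\sigma>0$]
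Let $\eta>0$. By Lemma~\ref{lem:super}, we may apply
Lemma~\ref{lem:limitcomparison} with $g=u_0-\lambda v_0-\eta$.
Since $\cD$ is increasing, $u_*-\lambda v^*\ge E[g]$.
Letting $\eta\downarrow0$ and $\lambda\downarrow\lambda_*$, we obtain
from Lemma~\ref{lem:stability} that
\begin{equation}\label{eq:onesided}
u_*-\lambda_*v^*\ge E:=E[u_0-\lambda_*v_0]
\quad\text{on }\Ob\times[0,\infty).
\end{equation}

If $\alpha<\sigma$, then $\lambda_*=0$ and $E=H_1$.
By \eqref{eq:bounds}, $u_*=u^*=H_1$.
Since $H_1>0$ outside $\Gamma$, \eqref{eq:segregation} gives $v^*=0$
there. On a Dirichlet boundary $v^*=0$ by \eqref{eq:bounds}.
This proves (i).

If $\alpha=\sigma$, then \eqref{eq:onesided} and \eqref{eq:segregation}
give $u_*\ge E_+$ and $\lambda_*v^*\le E_-$.
Now exchange the components and use the profile $(V(-z),U(-z))$.
This replaces $\lambda_*$ by $1/\lambda_*$ and $E$ by $-E/\lambda_*$,
so that $\lambda_*v_*\ge E_-$ and $u^*\le E_+$.
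This proves (ii), with $\Lambda$ computed from an arbitrary profile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Existence was shown in Lemma~\ref{lem:profile}.
Suppose that two profiles have different ratios, and take any data
satisfying \eqref{eq:data}.
By the preceding proof, the limit satisfies $\cL_1u=\lambda_*\cL_2v$ in
distributions for two different values of $\lambda_*$.
Hence $\cL_1u=\cL_2v=0$.
By the strong maximum principle both functions are positive in
$\Omega\times(0,\infty)$, which contradicts $uv=0$.

If $m_1=m_4$, then $m_2=m_3$ and $(V(-z),U(-z))$ is again a profile.
So $\Lambda=1/\Lambda$.
If $\sigma=1$, then $U'-V'$ is constant, and $\Lambda=1$ because
$U'(-\infty)=V'(+\infty)=0$.
If $\sigma=2$, then $m_3(U')^2+m_2(V')^2-2U^{m_3}V^{m_2}$ is constant.
By \eqref{eq:slopes} the last term tends to zero at both ends, and
therefore $m_3\Lambda^2=m_2$.
\end{proof}

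\section{Critical and extinction regimes}\label{sec:critical}

In this section $\alpha\le0$ and $\sigma\le0$, so that $p\ge m_3\ge1$
and $q\ge m_2\ge1$. Under \eqref{eq:order}, let
$(\theta_1,\theta_2)=(0,1/q)$ if $\sigma=0$, and use \eqref{eq:theta} if
$\sigma<0$. In both cases
$p\theta_1+m_2\theta_2=m_3\theta_1+q\theta_2=1$. Hence
\[
(\hat u_k,\hat v_k)=(k^{\theta_1}u_k,k^{\theta_2}v_k)
\]
solves \eqref{eq:unit}, and $k$ enters only through the initial data.
If $\sigma=0$, Lemma~\ref{lem:comparison} shows that
\begin{equation}\label{eq:monotone}
u_k=\hat u_k\text{ is nonincreasing and }\hat v_k
\text{ is nondecreasing in }k.
\end{equation}

The next lemma gives bounds that are independent of the size of
$\hat v(0)$. It does not assume \eqref{eq:order}.

\begin{lemma}\label{lem:positivity}
Suppose $\sigma\le0$, and suppose that either $\alpha<0$, or $\alpha=0$
and $d_1q^2>d_2p^2$.
Let $(\hat u,\hat v)$ be a nonnegative solution of \eqref{eq:unit},
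continuous on $\Ob\times[0,\infty)$, with $\hat u(0)\ge u_0$ and
$u_0\hat v(0)=0$.
Then every point of $\Omega^*\times(0,\infty)$ or of
$\{u_0>0\}\times\{0\}$ has a neighborhood on which
\begin{equation}\label{eq:universal}
\hat u\ge c,\qquad \hat v\le C.
\end{equation}
Moreover, $\hat v\le C$ on $\Ob\times[\tau,T]$ for $0<\tau<T$.
The neighborhoods and constants do not depend on $(\hat u,\hat v)$.
\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $\kappa d_1q^2>d_2p^2$, taking $\kappa=1$ if
$\alpha=0$. For large $n$ and $l=np+2/q$, there is $b>0$ such that
\begin{equation}\label{eq:window}
\kappa^{-1}d_2\,l(l+1)<b^q<d_1\,nq(nq-1).
\end{equation}
Let $\phi$ be smooth on $\Ob\times[t_1,t_2]$, with $|\nabla\phi|=1$ on
$\{\phi=0\}$.
In the Dirichlet case assume $\phi\le0$ on $\partial\Omega$, and in the
Neumann case assume $\partial_\nu\phi\le0$ where $\phi>0$.
We claim that if \eqref{eq:universal} holds on $\{\phi\ge0,\ t=t_1\}$,
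then
\begin{equation}\label{eq:propagation}
\hat u\ge c\,\phi^{nq},\qquad \hat v\le C\phi^{-l}
\qquad\text{on }\{\phi>0\}.
\end{equation}

On $\{\phi>0\}$, set
\[
\rho=(b\phi^{-2/q}+b')^q,\qquad
\lu=(\eps e^{-Lt}\phi^n)^q,\qquad
\ov=(\eps e^{-Lt}\phi^n)^{-p}\rho^{1/q},
\]
where $b'\ge1$ and $L>0$. Then $\lu^p\ov^q=\rho$.
For small $\eps$ we have $\ov\ge1$ and $\lu^\alpha\ge\kappa$, and so
\[
\lu^{m_1}\ov^{m_2}\le\rho\,\lu,\qquad
\lu^{m_3}\ov^{m_4}\ge\kappa\rho\,\ov.
\]
For $0<j\le l$,
\[
-\phi^j\cL_2\phi^{-j}\le
\phi^{-2}\bigl(d_2\,l(l+1)|\nabla\phi|^2+C\phi\bigr).
\]
By \eqref{eq:window}, the right-hand side is at most
$\kappa b^q\phi^{-2}$ where $\phi$ is small. It is bounded elsewhere.
Thus it is at most $\kappa\rho$ everywhere if $b'$ is large.
Since $\ov$ is $e^{pLt}$ times a positive combination of $\phi^{-l}$
and $\phi^{-np}$, we get $\cL_2\ov+\kappa\rho\,\ov\ge0$. Next,
\[
\frac{\cL_1\lu}{\lu}+\rho=-qL+\phi^{-2}
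\bigl[(b+b'\phi^{2/q})^q-d_1nq(nq-1)|\nabla\phi|^2+nq\,\phi\,\cL_1\phi\bigr].
\]
By \eqref{eq:window}, the bracket is negative where $\phi$ is small.
So the whole expression is negative if $L$ is large.
Therefore \eqref{eq:pair} holds with $k=1$, and
$\partial_\nu\lu\le0\le\partial_\nu\ov$.
As $\phi\to0$ we have $\lu\to0$ and $\ov\to\infty$, and the ordering at
$t=t_1$ holds for small $\eps$.
Lemma~\ref{lem:comparison} proves \eqref{eq:propagation}.

Let $(x_0,t_0)$ be one of the points in the statement.
For small $r$ there is a smooth path $\xi:[0,t_0+1]\to\Omega$ such that
$|x_0-\xi(t_0)|<r$ and $u_0>0$ on $\overline{B_r(\xi(0))}\cap\Ob$.
We can keep its distance from $\partial\Omega$ larger than $r$ in the
Dirichlet case, and at least $r/2$ in the Neumann case.
In the latter case $(x-\xi)\cdot\nu(x)\ge r/2-Cr^2>0$ whenever
$x\in\partial\Omega$ and $|x-\xi|\le r$.
Hence the claim applies to $\phi=(r^2-|x-\xi(t)|^2)/(2r)$ and gives
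\eqref{eq:universal} near $(x_0,t_0)$.

It remains to bound $\hat v$ near a Dirichlet boundary.
Apply the claim on $[\tau/4,T]$ to $\phi=\omega(x)-h(t)$, where $h$ is
smooth and nonincreasing, $h(\tau/4)=\omega_0/2$, and $h=0$ for
$t\ge\tau/2$.
This gives $\hat v\le C\omega^{-l}$ on $\Omega\times[\tau/2,T]$.
So the integral of $\hat v^{1/(2l)}$ over this set is bounded.
The zero extension of $\hat v$ is a nonnegative weak subsolution of the
heat equation in $\mathbb R^N$.
The local maximum estimate for such functions holds with every positive
exponent \cite[Chapter~VI]{Lieberman}, and it yields $\hat v\le C$ on
$\Ob\times[\tau,T]$.
\end{proof}

The interval in \eqref{eq:window} is empty when $\kappa=1$ and
$d_1q^2=d_2p^2$. We now show that the threshold is sharp.

\begin{lemma}\label{lem:threshold}
Suppose $\alpha=\sigma=0$ and $d_1q^2=d_2p^2$.
For every $(x_0,t_0)\in\Omega\times(0,\infty)$ there is $c>0$ such that
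$u_k\le k^{-c}$ in a fixed neighborhood of $(x_0,t_0)$ for all large $k$.
\end{lemma}

\begin{proof}
Write $d=d_1q^2=d_2p^2$.
Choose $r>0$ and a smooth path $\xi$ on $[0,t_0+1]$ such that
$\overline{B_r(\xi(t))}\subset\Omega$,
$\overline{B_r(\xi(0))}\subset D$, and $\xi(t_0)=x_0$. Put
\[
y=x-\xi(t),\qquad \zeta=r^2-|y|^2,\qquad \psi=e^{-Lt}\zeta^2
\qquad(|y|\le r).
\]
Then $\nabla^2\psi\ge-4e^{-Lt}\zeta I$ and
$\cL_i\psi\le e^{-Lt}(-L\zeta^2+C\zeta-8d_ir^2)$. For all large $L$,
\begin{equation}\label{eq:psi}
\cL_i\psi+16d_2e^{-Lt}\zeta\le-L\psi/2\qquad(i=1,2).
\end{equation}
Let $0<3\eps<\psi(x_0,t_0)$ and
$Q=\{|y|<r,\ \psi>\eps,\ 0<t\le t_0+1\}$.
For a large parameter $n$, set
\[
\rho=dn^2|\nabla\psi|^2+n\psi,\qquad
\overline u=e^{-qn(\psi-2\eps)},\qquad
\underline v=e^{pn(\psi-2\eps)}\rho^{1/q}.
\]
Since $m_2=q$ and $m_3=p$, we have
$\overline u^{m_1}\underline v^{m_2}=\rho\,\overline u$ and
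$\overline u^{m_3}\underline v^{m_4}=\rho\,\underline v$.
By \eqref{eq:psi},
\[
\frac{\cL_1\overline u}{\overline u}+\rho=-qn\cL_1\psi+n\psi\ge0.
\]
Put $h=q^{-1}\log\rho$. The terms of order $n^2$ cancel for
$\underline v$ as well, and
\begin{equation}\label{eq:vsub}
\frac{\cL_2\underline v}{\underline v}+\rho
\le pn\bigl(\cL_2\psi-2d_2\nabla\psi\cdot\nabla h\bigr)+\cL_2h+n\psi.
\end{equation}
The bound on $\nabla^2\psi$ gives
$\nabla\psi\cdot\nabla\rho\ge-8e^{-Lt}\zeta\rho$.
By \eqref{eq:psi} and $q\ge1$, the first term on the right of
\eqref{eq:vsub} is therefore at most $-pnL\psi/2$.

To estimate $\cL_2h$, note that
\[
\rho=n\psi\,(1+\mu|y|^2),\qquad \mu=16dne^{-Lt}.
\]
On $Q$, the function $\cL_2\log\psi$ is bounded independently of $n$, and
\[
\cL_2\log(1+\mu|y|^2)\le|\xi'|\sqrt\mu+\frac{2d_2\mu}{1+\mu|y|^2}.
\]
The last fraction is at most $8d_2/r^2$ if $|y|\ge r/2$.
If $|y|\le r/2$, it is at most $C_1n\psi$, with $C_1$ independent of
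$L$ and $n$. Hence
\[
\frac{\cL_2\underline v}{\underline v}+\rho
\le n\psi\,(C_1+1-pL/2)+O(\sqrt n)\quad\text{in }Q.
\]
This is negative if we first fix $L$ large, then fix $\eps$, and then
take $n$ large.

By \eqref{eq:monotone} and the strong maximum principle,
$\hat v_k\ge\hat v_1\ge c$ on $\overline Q$ for $k\ge1$.
On $\{\psi=\eps\}$ we have $\overline u=e^{qn\eps}$ and
$\underline v\le Cn^{2/q}e^{-pn\eps}$.
So $u_k\le\overline u$ and $\underline v\le\hat v_k$ there for large $n$.
On $\overline Q\cap\{t=0\}$ we have $u_k=0$,
$\underline v\le e^{Cn}$, and $\hat v_k\ge ck^{1/q}$.
The same ordering thus holds there if $n=c_1\log k$ with $c_1>0$ small
and $k$ large.
Lemma~\ref{lem:comparison}, with the components exchanged, gives
$u_k\le\overline u$ in $Q$.
In particular, $u_k\le k^{-qc_1\eps}$ where $\psi>3\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification} for $\sigma\le0$
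and of Theorem~\ref{thm:rates}]
Consider first case (iii) of Theorem~\ref{thm:classification}.
Recall that $m_2=q$ and $m_3=p$ when $\alpha=\sigma=0$.
So Lemma~\ref{lem:positivity} applies to $(u_k,\hat v_k)$.
By \eqref{eq:monotone} and parabolic regularity, this pair converges
monotonically, and in $C^{2,1}(\Ob\times[\tau,T])$ for $0<\tau<T$, to a
solution $(u_D,v_D)$ of \eqref{eq:unit}.
In particular, $v_k=k^{-1/q}\hat v_k\to0$.
In $\Omega\times(0,\infty)$ we have $u_D>0$ by \eqref{eq:universal} and
$v_D\ge\hat v_1>0$. The strong maximum principle gives $u_D<H_1$.

Set $u_D(0)=u_0$. If $u_0(x_0)=0$, then $u_D$ is continuous at $(x_0,0)$
because $0\le u_D\le H_1$.
If $u_0(x_0)>0$, then \eqref{eq:universal} gives $\cL_1u_k\ge-C$ in a
fixed neighborhood of $(x_0,0)$.
For each $\eps>0$, the scalar comparison principle then yields
\[
u_k\ge u_0(x_0)-\eps-A\varrho(x,x_0)-A't
\]
near $(x_0,0)$, with $A,A'$ independent of $k$.
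Together with $u_D\le H_1$, this proves continuity at $(x_0,0)$.
By Dini's theorem, $u_k\to u_D$ uniformly on $\Ob\times[0,T]$.

Since $v_D\ge\hat v_k$ and $\hat v_k(0)=k^{1/q}v_0$ for every $k$, the
pair $(u_D,v_D)$ is a singular solution.
If $(\hat u,\hat v)$ is any singular solution, then
Lemma~\ref{lem:comparison} on $\Omega^*\times(0,T]$ gives
$\hat u\le u_k$ and $\hat v_k\le\hat v$.
Letting $k\to\infty$ shows that $(u_D,v_D)$ is maximal.
This proves Theorem~\ref{thm:classification}(iii) and
Theorem~\ref{thm:rates}(i).

Next let $\sigma<0$. Then $\alpha<0$ and $\theta_1,\theta_2>0$.
For $k\ge1$, Lemma~\ref{lem:positivity} applies to $(\hat u_k,\hat v_k)$
both as stated and with the components exchanged.
Thus $\hat u_k$ and $\hat v_k$ are bounded on $\Ob\times[\tau,T]$ and
bounded away from zero on $K$.
This proves Theorem~\ref{thm:rates}(ii), and
Theorem~\ref{thm:classification}(iv) for $\sigma<0$.

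Finally, let $\alpha=\sigma=0$ and $d_1m_2^2=d_2m_3^2$.
Lemma~\ref{lem:threshold} applies to both components and proves
Theorem~\ref{thm:rates}(iii).
By \eqref{eq:bounds}, $u_k(\tau/2)$ and $v_k(\tau/2)$ then tend to zero
in $L^1(\Omega)$.
Both components are subsolutions of heat equations, so the
$L^1$--$L^\infty$ estimate gives uniform convergence to zero on
$\Ob\times[\tau,T]$.
\end{proof}

\end{document}
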